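\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[The Corner Pathology for $\aleph_1$-Separable Groups]
{A Short Proof of the Corner Pathology for $\aleph_1$-Separable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Eklof and Shelah proved in ZFC that for each $r\geq 1$ some
$\aleph_1$-separable abelian group $M$ of cardinality $\aleph_1$ satisfies
$M^m\cong M^k$ exactly when $m\equiv k\pmod r$. We give a short proof in which
$M$ is an explicit group of functions on $\omega\times\omega_1$. The only result
quoted in the proof is the Baer--Specker theorem.
\end{abstract}
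\maketitle

\section*{Introduction}

Kaplansky \cite{K} proposed that a classification of a class of abelian groups
be judged by its ability to settle two questions about groups $X$ and $Y$ in the
class:

\begin{quote}
(I) Must $X\cong Y$ when each embeds as a direct summand in the other?

(II) Does $X\oplus X\cong Y\oplus Y$ force $X\cong Y$?
\end{quote}

\noindent Write $X^m$ for the $m$-fold direct sum of $X$. If
$X\cong X^3\not\cong X^2$, then the pair $X$, $Y=X^2$ is a counterexample to
both. Corner \cite{C2} obtained countable torsion-free groups of this kind from
his realization theorem for endomorphism rings \cite{C1}.

An abelian group is \textit{$\aleph_1$-separable} when each of its countable
subsets lies in a countable free direct summand. The purpose of this note is to
simplify the proof of the following theorem of ZFC.

\begin{theorem}[Eklof and Shelah \cite{ES}]
\label{main}
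Let $r\geq 1$. There is an $\aleph_1$-separable group $M$ of cardinality
$\aleph_1$ such that, for all integers $m,k\geq 1$,
\begin{equation*}
M^m\cong M^k\quad\Longleftrightarrow\quad m\equiv k\pmod r .
\end{equation*}
\end{theorem}

Before \cite{ES}, Dugas and G\"obel \cite{DG} had found such groups in the wider
class of strongly $\aleph_1$-free groups under $2^{\aleph_0}<2^{\aleph_1}$, and
Thom\'e \cite{Th} had found $\aleph_1$-separable ones under V = L. For abelian
groups in general there is a simple example due to Rickard \cite{R}. It depends
on a group $X$ with $X\not\cong X\oplus\Z$, and no uncountable
$\aleph_1$-separable group has that property.

The proof in \cite{ES} is the only earlier one in ZFC that we know. It takes as
input Corner's ring $A$, his theorem realizing $A$ as $\End(G)$, and his
description of $G$ inside the $\Z$-adic completion of $A$. Two lemmas of G\"obel
and Goldsmith \cite{GG} express $G$ as a union of free $A$-modules and convert
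this into a filtered free resolution. The group $M$ is then built by a
transfinite sequence of pushouts along a tree-like ladder system, after which
projections and bases have to be constructed.

We keep the plan of \cite{ES}: place a countable ``template'' $G$ at the limit
ordinals, and recover it from a quotient of $M$ using $\Hom(G,\Z)=0$ (an idea
also found in \cite{GG}). The simplification comes from observing that $G$ need
only be the union of a chain of $A$-submodules which are free \textit{as
groups}. Every submodule of $(\Q\otimes A)^2$ has such a chain, so $G$ can be
given by a one-line formula and its endomorphisms computed by hand. Moreover $M$
can be defined outright inside a product of free groups. Its projections are
then restrictions of functions, and freeness comes from the Baer--Specker
theorem \cite[Thm.~19.2]{F}: \textit{every countable subgroup of a direct
product of copies of $\Z$ is free}. No completions, resolutions, pushouts,
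tree-like ladders or stationary sets are needed, and everything we use about $A$
and $G$ is proved below.

The individual devices have precedents. The relations in $A$ are Leavitt's
\cite{L}, and trace arguments for such rings go back to Corner \cite{C2} and
Cohn \cite{Co}. The mean $\mu$ in Lemma \ref{trace} is an algebraic form of the
standard state on a Cuntz algebra (cf.\ \cite{OP}). Coding a ring by the graphs
of its multiplications, and marking subgroups by divisibility by different
primes, are classical techniques (cf.\ \cite{BB}, \cite{C3}). Ladder
constructions of $\aleph_1$-separable groups go back to Griffith \cite{Gr}, who
built on work of Hill. Our definition of $M$ is a variant of the ladder and tree
modules that Herbera and Trlifaj \cite{HT} and Sl\'avik and Trlifaj
\cite[\S3]{ST} used in approximation theory.

\section{The countable template}

Modules are left modules, while $\Hom$, $\End$ and $\cong$ refer to abelian
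groups. Let $r\geq 1$ and put $q=r+1$. On the free abelian group with basis
$\{e_n:n\in\omega\}$ define endomorphisms $\sigma_i$ and $\rho_i$ by
\begin{equation*}
\sigma_i(e_n)=e_{qn+i},\qquad
\rho_i(e_{qn+j})=
\begin{cases}
e_n & \text{if } j=i\\
0 & \text{if } j\neq i
\end{cases}
\qquad (0\leq i,j\leq r).
\end{equation*}
Let $A$ be the ring they generate. We view $a\in A$ as an integer matrix, where
$a_{l,n}$ is the coefficient of $e_l$ in $a(e_n)$. Thus the additive group of
$A$ is a countable subgroup of $\Z^{\omega\times\omega}$, and so is free. We
have
\begin{equation}
\label{rel}
\rho_i\sigma_i=1,\qquad \rho_i\sigma_j=0\quad(i\neq j),\qquad
\sum_{i=0}^r\sigma_i\rho_i=1 .
\end{equation}
Hence $Y\cong Y^{r+1}$ for every $A$-module $Y$: the maps
$y\mapsto(\rho_0y,\dots,\rho_ry)$ and $(y_0,\dots,y_r)\mapsto\sum_i\sigma_iy_i$
are mutually inverse.

\begin{proposition}
\label{tem}
There is a countable $A$-module $G$ such that
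\begin{enumerate}
\item[(i)] $G$ is the union of a chain $G_0\subseteq G_1\subseteq\cdots$ of
non-zero submodules which are free as abelian groups;
\item[(ii)] $\Hom(G,\Z)=0$;
\item[(iii)] if $G^m\cong G^k$, then $m\equiv k\pmod r$.
\end{enumerate}
\end{proposition}

The proof rests on two lemmas. The first supplies a trace on $A$.

\begin{lemma}
\label{trace}
There is an additive map $\tau:A\to\Z/r\Z$ with $\tau(1)=1$ and
$\tau(ab)=\tau(ba)$ for all $a,b\in A$.
\end{lemma}

\begin{proof}
Consider the mean of the diagonal entries,
\begin{equation*}
\mu(a)=\lim_{N\to\infty}\frac1N\sum_{n<N}a_{n,n}.
\end{equation*}
By (\ref{rel}), $A$ is additively generated by the products
$w=\sigma_{i_1}\cdots\sigma_{i_s}\rho_{j_1}\cdots\rho_{j_t}$ with $s,t\geq0$.
For suitable $0\leq u<q^s$ and $0\leq v<q^t$, such a product sends $e_{q^tn+v}$
to $e_{q^sn+u}$ for all $n$ and kills the other basis elements. The equation
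$q^tn+v=q^sn+u$ holds either for all $n$ or for at most one, so $\mu(w)$ is
$q^{-t}$ or $0$. Thus the limit always exists and defines an additive map
$\mu:A\to\Z[1/q]$ with $\mu(1)=1$. Let $\tau$ be $\mu$ followed by the ring
homomorphism $\Z[1/q]\to\Z/r\Z$, which sends $q$ to $1$.

For $a\in A$ we have
\begin{equation*}
(a\sigma_i)_{n,n}=a_{n,qn+i}=(\sigma_ia)_{qn+i,qn+i},\qquad
(\rho_ia)_{n,n}=a_{qn+i,n}=(a\rho_i)_{qn+i,qn+i},
\end{equation*}
and the remaining diagonal entries of $\sigma_ia$ and $a\rho_i$ are zero. So
$\mu(a\sigma_i)=q\mu(\sigma_ia)$ and $\mu(\rho_ia)=q\mu(a\rho_i)$. This gives
$\tau(ab)=\tau(ba)$ when $b$ is a generator $\sigma_i$ or $\rho_i$. The identity
follows for products of generators by moving one factor at a time, and then for
all $b$ by additivity.
\end{proof}

Let $V=\Q\otimes A\supseteq A$. For a prime $p$, let $A_{(p)}\subseteq V$
consist of the fractions $a/d$ with $a\in A$ and $d$ an integer prime to $p$.
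Taking coordinates in a $\Z$-basis of $A$ shows that
\begin{equation*}
\bigcap_{n\in\omega}p^nA_{(p)}=0\qquad\text{and}\qquad\bigcap_pA_{(p)}=A .
\end{equation*}
Use the primes to list, as $\{\lambda_p:p\text{ prime}\}$, the following
countably many maps $V^2\to V$:
\begin{equation*}
(x,y)\mapsto x,\qquad\qquad (x,y)\mapsto y-xa\quad(a\in A).
\end{equation*}
Each of them is left $V$-linear and maps $A^2=A\oplus A$ onto $A$. Define
\begin{equation*}
G=\{g\in V^2:\lambda_p(g)\in A_{(p)}\text{ for every prime }p\}.
\end{equation*}
This is a countable $A$-module containing $A^2$, and $G/A^2$ is a torsion group.

\begin{lemma}
\label{end}
$\Hom(G,\Z)=0$, and $\End(G)=A$, acting by left multiplication.
\end{lemma}

\begin{proof}
For each prime $p$,
\begin{equation}
\label{div}
G\cap\ker\lambda_p=\bigcap_{n\in\omega}p^nG .
\end{equation}
Indeed, $\lambda_p$ maps the right side into $\bigcap_np^nA_{(p)}=0$.
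Conversely, if $g\in G$ and $\lambda_p(g)=0$, then $g/p^n\in G$, because
division by $p$ does not affect the conditions at the other primes.

Each element $(a,0)$ or $(0,a)$ of $A^2$ lies in some $\ker\lambda_p$. By
(\ref{div}), a homomorphism $G\to\Z$ must kill these elements. So it vanishes on
$A^2$, and hence on $G$.

Now let $\varphi\in\End(G)$. By (\ref{div}), $\varphi$ maps each
$G\cap\ker\lambda_p$ into itself. The two coordinate axes are among the kernels,
so there are maps $\varphi_1,\varphi_2:A\to V$ with
$\varphi(x,y)=(\varphi_1(x),\varphi_2(y))$ for $x,y\in A$. For $a,b\in A$ the
element $(b,ba)$ lies in the kernel of $(x,y)\mapsto y-xa$, and therefore
\begin{equation*}
\varphi_2(ba)=\varphi_1(b)a .
\end{equation*}
Taking $a=1$ gives $\varphi_1=\varphi_2$. Taking $b=1$ gives $\varphi_2(a)=ca$,
where $c=\varphi_1(1)$. Thus $\varphi(g)=cg$ for all $g\in A^2$, and hence for
all $g\in G$. Given $p$, choose $g\in A^2$ with $\lambda_p(g)=1$; then
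$c=\lambda_p(\varphi(g))\in A_{(p)}$. So $c\in\bigcap_pA_{(p)}=A$. Finally, $A$
acts faithfully on $G$ since $(1,0)\in G$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tem}]
The submodules $G_n=\{g\in G:n!\,g\in A^2\}$ contain $A^2$ and form a chain with
union $G$. Multiplication by $n!$ embeds $G_n$ in the free group $A^2$, which
proves (i). Part (ii) is in Lemma \ref{end}. By the same lemma, an isomorphism
$G^m\to G^k$ and its inverse are given by mutually inverse matrices $(x_{ij})$
and $(y_{ji})$ over $A$, where $1\leq i\leq k$ and $1\leq j\leq m$. Then in
$\Z/r\Z$
\begin{equation*}
k=\sum_{i,j}\tau(x_{ij}y_{ji})=\sum_{i,j}\tau(y_{ji}x_{ij})=m. \qedhere
\end{equation*}
\end{proof}

\section{The main construction}

Take $G$ and the $G_n$ from Proposition \ref{tem}. Let $E$ be the set of all
non-zero countable limit ordinals. For each $\delta\in E$ choose any strictly
increasing sequence $\eta_\delta:\omega\to\delta$ with supremum $\delta$. Let
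\begin{equation*}
L_\delta=\{(n,\eta_\delta(n)):n\in\omega\}\subseteq\omega\times\omega_1
\end{equation*}
be its graph, and let $\chi_\delta$ be the characteristic function of
$L_\delta$. For $\alpha<\omega_1$,
\begin{equation}
\label{lad}
L_\delta\subseteq\omega\times\alpha\ \text{ if }\delta\leq\alpha,\qquad
L_\delta\cap(\omega\times\alpha)\text{ is finite if }\delta>\alpha .
\end{equation}
In particular, distinct sets $L_\delta$ have finite intersection.

Write $f=^*f'$ when two functions differ at only finitely many points. Define
$M$ to be the set of all functions $f:\omega\times\omega_1\to G$ such that
\begin{enumerate}
\item[(a)] $f(n,\alpha)\in G_n$ for all $n$ and $\alpha$;
\item[(b)] $f=^*\sum_{\delta\in E}g_\delta\chi_\delta$ for some elements
$g_\delta\in G$, all but finitely many zero.
\end{enumerate}
Under pointwise operations $M$ is an $A$-module. So $M\cong M^{r+1}$, and
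$M^m\cong M^k$ whenever $m,k\geq1$ are congruent mod $r$. By (a), $M$ is a
subgroup of a product of free groups, and therefore embeds in a product of
copies of $\Z$.

For $\alpha<\omega_1$ and $\delta\in E$ put
\begin{equation*}
M_\alpha=\{f\in M:f\text{ vanishes outside }\omega\times\alpha\},\qquad
M_{<\delta}=\bigcup_{\alpha<\delta}M_\alpha .
\end{equation*}
Members of $M$ have countable support, so every countable subset of $M$ lies in
some $M_\alpha$. We shall verify the following.

\begin{quote}
($\dagger$) Each $M_\alpha$ is a countable free direct summand of $M$, and
$M_\delta/M_{<\delta}\cong G$ for each $\delta\in E$.
\end{quote}

\noindent Granting this, $M$ is $\aleph_1$-separable and $|M|\leq\aleph_1$.
Equality holds because $M$ contains all finitely supported functions into
$G_0\neq0$. The rest of Theorem \ref{main} is the assertion

\begin{quote}
($\dagger\dagger$) If $M^m\cong M^k$, then $m\equiv k\pmod r$.
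\end{quote}

\begin{proof}[Proof of $(\dagger\dagger)$ from $(\dagger)$]
Let $\varphi:M^m\to M^k$ be an isomorphism. As each $M_\alpha$ is countable, we
can choose countable ordinals $\alpha_0<\alpha_1<\cdots$ with
\begin{equation*}
\varphi[M_{\alpha_j}^m]\subseteq M_{\alpha_{j+1}}^k\qquad\text{and}\qquad
\varphi^{-1}[M_{\alpha_j}^k]\subseteq M_{\alpha_{j+1}}^m .
\end{equation*}
Their supremum $\delta$ is in $E$, and $\varphi[M_{<\delta}^m]=M_{<\delta}^k$.
Write $M=M_\delta\oplus K$. Then $M/M_{<\delta}\cong G\oplus K$, so $\varphi$
induces an isomorphism
\begin{equation*}
G^m\oplus K^m\longrightarrow G^k\oplus K^k .
\end{equation*}
Since $K$ embeds in a product of copies of $\Z$, Proposition \ref{tem}(ii) gives
$\Hom(G,K)=0$. Hence this isomorphism maps $G^m$ into $G^k$, and its inverse
maps $G^k$ into $G^m$. So $G^m\cong G^k$, and Proposition \ref{tem}(iii)
applies.
\end{proof}

\begin{proof}[Proof of $(\dagger)$]
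For $f\in M$, let $\pi_\alpha f$ agree with $f$ on $\omega\times\alpha$ and be
zero elsewhere. It satisfies (a). If $f$ is written as in (b), then (\ref{lad})
gives
\begin{equation}
\label{proj}
\pi_\alpha f=^*\sum_{\delta\in E,\ \delta\leq\alpha}g_\delta\chi_\delta .
\end{equation}
So $\pi_\alpha f\in M$, and $\pi_\alpha$ is a projection of $M$ onto $M_\alpha$.
There are only countably many sums as in (\ref{proj}), and each member of
$M_\alpha$ is obtained from one of them by changing finitely many values on the
countable set $\omega\times\alpha$. Thus $M_\alpha$ is countable, and it is free
by the Baer--Specker theorem.

Fix $\delta\in E$. Since $L_\delta$ meets every other $L_\gamma$ in a finite
set, the coefficient $g_\delta$ in (b) equals $f(n,\eta_\delta(n))$ for all
large $n$. Hence $f\mapsto g_\delta$ is a well-defined $A$-linear map
$M_\delta\to G$. It is onto: if $g\in G_l$, take $f$ equal to $g$ at the points
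$(n,\eta_\delta(n))$ with $n\geq l$, and zero elsewhere. It kills $M_{<\delta}$
by (\ref{lad}). Conversely, let $f\in M_\delta$ have $g_\delta=0$. By
(\ref{proj}), the support of $f=\pi_\delta f$ is covered by finitely many sets
$L_\gamma$ with $\gamma<\delta$ and a finite subset of $\omega\times\delta$. As
$\delta$ is a limit ordinal, $f\in M_{<\delta}$. So the kernel is exactly
$M_{<\delta}$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{The endomorphism ring of $M$}

Eklof and Shelah also show that $A$ is algebraically closed in the endomorphism
ring of their group \cite[\S3]{ES}. Theorem \ref{main} does not need this, but
their argument carries over to the present $M$. Since $A$ acts faithfully on
$M$, we regard it as a subring of $\End(M)$.

\begin{proposition}
A finite system of ring equations with coefficients in $A$ which has a solution
in $\End(M)$ has a solution in $A$.
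\end{proposition}

\begin{proof}
Let $\varphi_1,\dots,\varphi_s$ be a solution. As in the proof of
($\dagger\dagger$), choose $\delta\in E$ such that every $\varphi_i$ maps
$M_{<\delta}$ into itself. The endomorphisms with this property form a subring
$S\supseteq A$. It acts on $M/M_{<\delta}\cong G\oplus K$ and preserves $G$,
because $\Hom(G,K)=0$. This gives a ring homomorphism $S\to\End(G)=A$. It fixes
$A$ pointwise, since the isomorphism $M_\delta/M_{<\delta}\to G$ is $A$-linear.
The images of the $\varphi_i$ therefore solve the system in $A$.
\end{proof}

\end{document}
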